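# Minimality and linear repetitivity: the exact range of the Damanik–Lenz theorem and the size of its constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik and Lenz proved that a substitution dynamical system is minimal if and only if it is linearly repetitive. We replace the single substitution by finitely many arbitrary morphisms, composed along a directive sequence $s$. The equivalence holds for all choices of morphisms exactly when the limit set of $s$ is linearly repetitive. It holds for all growing choices exactly when that limit set is minimal. We also find the worst-case size of the repetitivity constant for one substitution with $d$ letters and images of length at most $\ell$. It is $\ell^{2d^2+O(d)}$ for primitive substitutions and $\ell^{\exp((1+o(1))\sqrt{d\log d})}$ for minimal ones.

## 1. Introduction

Alphabets are finite, subshifts are two-sided, and morphisms may erase letters. Let $Y$ be a minimal subshift with language $\mathcal L(Y)$. Let $R_Y(n)$ be the least $N$ such that every word of $\mathcal L(Y)$ of length $N$ contains every word of $\mathcal L(Y)$ of length $n$. Put
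$$\Lambda(Y)=\sup_{n\ge1}R_Y(n)/n .$$
A subshift is *linearly repetitive* (LR) if it is minimal and $\Lambda<\infty$.

### Previous results

**One substitution.** Damanik and Lenz [DL, Theorem 1] consider a substitution whose language equals that of its subshift, and which has a growing letter generating all letters. They show that minimality, linear repetitivity, and bounded gaps for such a letter are equivalent. Shimomura [Sh] removed the assumption on the language from the equivalence of minimality and LR. Durand [D13] showed that uniformly recurrent morphic sequences are primitive substitutive, hence LR. Maloney and Rust [MR] showed that minimal substitution subshifts are conjugate to primitive ones. Henry [H] described the minimal components of non-minimal substitution subshifts. All these results concern the iteration of one morphism.

**Sequences of substitutions.** Durand [D03] proved that a sequence taken from a finite set of substitutions generates an LR subshift if it is primitive with bounded delay and *proper*. Proper means that, for each substitution, all images share their first letter and share their last letter. He showed that every LR subshift has such a representation, and that the conclusion can fail without properness. Particular non-proper families have been treated individually, for example in [BR].

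**The constant.** For an aperiodic primitive substitution with $d$ letters and images of length at most $\ell$, Durand and Leroy [DuL1] bound the constant by $\ell^{4d^2}$. Their proof gives $2\ell^{3d^2+1}$, and they remark in [DuL2] that their bound is far from optimal. Their constant is defined by return words and differs from $\Lambda$ by at most $1$.

### New results

Let $s=s_0s_1\cdots\in\Sigma^{\mathbb N}$. A *system directed by $s$* consists of morphisms $\sigma_i:A^*\to A^*$ for $i\in\Sigma$ and a morphism $\pi:A^*\to A_0^*$. Write $\sigma_{[m,n)}=\sigma_{s_m}\circ\dots\circ\sigma_{s_{n-1}}$.

Let $\mathcal L$ be the set of factors of the words $\pi\sigma_{[0,n)}(a)$ with $n\ge0$ and $a\in A$. Let $X$ be the set of points of $A_0^{\mathbb Z}$ all of whose factors lie in $\mathcal L$. The system is *pure* if $\pi$ is the identity. It is *growing* if $\min_a|\pi\sigma_{[0,n)}(a)|\to\infty$.

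For a one-sided infinite word $x$, let $\mathcal L_\infty(x)$ be the set of words occurring infinitely often in $x$. It is the language of a subshift $\Omega(x)$, the *limit set* of $x$. This subshift is minimal if and only if every word occurring infinitely often in $x$ does so with bounded gaps.

**Theorem A (the exact range).** Let $s\in\Sigma^{\mathbb N}$.

1. The following are equivalent.
   - (a) $\Omega(s)$ is LR.
   - (b) For every system directed by $s$, every minimal subshift of $X$ is LR.
   - (c) For every pure non-erasing system directed by $s$, if $X$ is minimal then it is LR.
2. The following are equivalent.
   - (a) $\Omega(s)$ is minimal.
   - (b) For every growing system directed by $s$, every minimal subshift of $X$ is LR.
   - (c) For every pure growing system directed by $s$, if $X$ is minimal then it is LR.

If, as in [DL], all letters occur in $X$, then uniform recurrence of $s$ suffices, with no growth assumption.

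**Theorem B.** Let $s$ be uniformly recurrent. Consider a pure system directed by $s$ such that every letter of $A$ occurs in $X$. Then $X$ is minimal if and only if it is LR.

Suppose also that, for each $i$, every letter occurs in some $\sigma_i(a)$. Then both properties are equivalent to every letter occurring in $X$ with bounded gaps.

For constant $s$ this recovers [DL, Theorem 1], since bounded gaps for a generating letter give bounded gaps for all letters. In Theorems A(2) and B, the sequence $s$ may have positive entropy or arbitrarily slow recurrence. Both theorems rest on the following structure theorem.

**Theorem C.** Let $\Omega(s)$ be minimal. For every system directed by $s$, the subshift $X$ has at most $2|A|$ minimal subshifts. Each of them is LR, or is $\Omega(y)$ or its mirror image, where $y$ is the output of a finite-state transducer reading $s$. If the system is growing, all of them are LR.

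The last theorem stays in the original setting of [DL]. Consider substitutions with at most $d$ letters and images of length at most $\ell$. Let $\Lambda_{\min}(d,\ell)$ be the largest $\Lambda(X)$ among those defining a minimal substitution dynamical system in the sense of [DL]. Let $\Lambda_{\rm prim}(d,\ell)$ be the largest among the primitive ones.

Let $g(d)$ be the largest order of a permutation of $d$ points. Landau [La] proved that $\log g(d)\sim\sqrt{d\log d}$.

**Theorem D (the constant).** For all $d\ge3$ and $\ell\ge2$,
$$\tfrac12\,\ell^{2(d-1)(d-2)}\le\Lambda_{\rm prim}(d,\ell)\le2\,\ell^{2d^2-d+2},$$
$$\ell^{\,g(d)/(2d)-1}\le\Lambda_{\min}(d,\ell)\le\ell^{\,8d\,g(d)} .$$
Hence, uniformly in $\ell$ as $d\to\infty$,
$$\log_\ell\Lambda_{\rm prim}=2d^2+O(d),\qquad \log\log_\ell\Lambda_{\min}\sim\sqrt{d\log d}.$$

Thus the Durand–Leroy exponent can be lowered to $2d^2$, and the coefficient $2$ is optimal. No bound $\ell^{\mathrm{poly}(d)}$ holds in the Damanik–Lenz class.

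To my knowledge Theorems A–D are new. The separation of bounded and growing letters comes from [DL], and the tame/wild distinction from [MR] and [H]. The reduction of linear repetitivity to the recurrence of adjacent pairs comes from [DHS], [D03] and [DuL1]. Section 2 uses classical automata arguments.

## 2. Two lemmas on finite automata

A *transducer* is a deterministic finite automaton that writes a possibly empty word at each step. An infinite output on input $x$ is a *transduct* of $x$. A transduct of a transduct of $x$ is a transduct of $x$.

The first lemma is known; see [MSU], [MPS] and [BGKPV]. We include the argument of [MSU] to cover the exact form needed.

**Lemma 1.** Let $y$ be a transduct of $x$. If $\Omega(x)$ is minimal, so is $\Omega(y)$. If $\Omega(x)$ is LR, so is $\Omega(y)$.

*Proof.* Suppose the transducer has $m$ states. Let $\hat x_i=(q_i,x_i)$, where $q_i$ is the state before $x_i$ is read. A factor of $\hat x$ is determined by its first state and its projection to $x$.

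Let $\hat v\in\mathcal L_\infty(\hat x)$ have length $n$. Put $N_0=n$ and $N_{i+1}=R_{\Omega(x)}(N_i)+1$. We claim that every $\hat w\in\mathcal L_\infty(\hat x)$ of length $N_m$ ending in $\hat v$ contains a second occurrence of $\hat v$.

Let $w$ be the projection of $\hat w$. There are suffixes $w_0,\dots,w_m$ of $w$, with $|w_0|=n$ and $|w_i|\le N_i$, such that each is a proper prefix of the next. Indeed, the suffix of $w$ of length $N_{i+1}$, with its last letter removed, contains $w_i$. Start $w_{i+1}$ at that occurrence.

Two of the corresponding suffixes of $\hat w$ start in the same state. The shorter is then a proper prefix of the longer, and it ends in $\hat v$. This proves the claim.

So every window of length $N_m$ far enough along $\hat x$ contains $\hat v$. Thus $\Omega(\hat x)$ is minimal, and it is LR if $\Omega(x)$ is.

Now $y=\varphi(\hat x)$ for a morphism $\varphi$. Since $y$ is infinite, some letter with nonempty image occurs infinitely often, hence with bounded gaps. Choose $c$ such that all letter images have length at most $c$ and every factor of $\hat x$ of length $c$ has nonempty image.

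A word of $\mathcal L_\infty(y)$ of length $n$ lies in the image of a word of $\mathcal L_\infty(\hat x)$ of length $cn$. One of length $c(N+2)$ contains the image of a word of $\mathcal L_\infty(\hat x)$ of length $N$. Hence $\Omega(y)$ is minimal and
$$R_{\Omega(y)}(n)\le c\,(R_{\Omega(\hat x)}(cn)+2).\qquad∎$$

Write $s[m,n)=s_m\cdots s_{n-1}$. The next lemma gives a Ramsey factorization with bounded blocks.

**Lemma 2.** Let $\Omega(s)$ be minimal and let $t:\Sigma^*\to M$ be a morphism to a finite monoid. There are an idempotent $e\in M$ and integers $n_0<n_1<\cdots$ with bounded differences such that $t(s[n_k,n_{k+1}))=e$ for all $k$. The sequence of these blocks, regarded as letters, is a transduct of $s$. If $s$ is uniformly recurrent, one can take $n_0=0$.

*Proof.* Write $t[m,n)=t(s[m,n))$. The number $|t(u)M|$ cannot increase when $u$ is extended on either side. Every long word of $\mathcal L_\infty(s)$ contains a word minimizing this number over $\mathcal L_\infty(s)$. So, for some $N\ge1$, it is constant on the words of $\mathcal L_\infty(s)$ of length at least $N$.

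Choose $n_*$ such that $s[n,n+N+1)\in\mathcal L_\infty(s)$ for all $n\ge n_*$. For such $n$, the inclusion $t[n,n+N+1)M\subseteq t[n,n+N)M$ is an equality. Multiplying these equalities on the left and using induction gives
$$t[n,m)M=t[n,n+N)M\qquad(n\ge n_*,\ m\ge n+N).\tag{1}$$

We next find $n_0\ge n_*$ and an idempotent $e$ for which
$$P=\{n>n_0:\ t[n_0,n)=e,\ \ t[n,n+N)M=eM\}$$
is infinite. By Ramsey's theorem there is an infinite set $I\subseteq[n_*,\infty)$ such that $t[i,j)$ has a constant value $e$ for $i<j$ in $I$. This value is idempotent. Take $n_0=\min I$. By (1), $I\setminus\{n_0\}\subseteq P$.

If $s$ is uniformly recurrent, take $n_*=n_0=0$ and choose $e$ differently. Let $T$ be the set of $\mu\in M$ such that, for every $K$, some $n\ge K$ satisfies
$$t[0,n)=\mu\quad\text{and}\quad s[n,n+K)=s[0,K).$$
By recurrence, $T$ is nonempty. If $n$ is a witness for $(\mu',K)$ and $m$ is a witness for $(\mu,K+n)$, then $m+n$ is a witness for $(\mu\mu',K)$. So $T$ is a finite semigroup and contains an idempotent $e$. By (1), $eM=t[0,N)M$, so $P$ is infinite.

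In both cases, let $n_{k+1}$ be the least element of $P$ that is at least $n_k+N$. Then $t[n_0,n_1)=e$. For $k\ge1$ we have $t[n_k,n_{k+1})\in eM$, so
$$t[n_k,n_{k+1})=e\cdot t[n_k,n_{k+1})=t[n_0,n_{k+1})=e.$$

A transducer can decide, with delay $N$, whether $n$ is one of the $n_k$. It stores the last $N$ letters, the value $t[n_0,n)$, and bounded counters. By Lemma 1 applied to the indicator sequence of $\{n_k\}$, the differences $n_{k+1}-n_k$ are bounded. The transducer can therefore also store and output the blocks. ∎

## 3. The structure of the system

In this section $\Omega(s)$ is minimal and $X\neq\emptyset$.

### 3.1 Normal form

The *type* of a word records three things:

- whether each letter occurs zero times, once, or at least twice;
- the order of the first occurrences of its letters;
- the order of their last occurrences.

The type of a morphism is the list of the types of its letter images. The type of $\tau(u)$ is determined by the types of $\tau$ and $u$. Hence the types of endomorphisms of $A^*$ form a finite monoid.

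Apply Lemma 2 to the map sending $i$ to the type of $\sigma_i$. For $k\ge0$ put
$$h_k=\pi\sigma_{[0,n_{k+1})},\qquad\tau_k=\sigma_{[n_{k+1},n_{k+2})},\qquad\tau_{[j,k)}=\tau_j\cdots\tau_{k-1}.$$
Each $h_k$ is $\pi\sigma_{[0,n_0)}$ composed with a morphism of type $e$. So the set $E=\{a:h_k(a)=\varepsilon\}$ does not depend on $k$. Since $h_{k+1}=h_k\tau_k$, we have $a\in E$ if and only if $\tau_k(a)\in E^*$.

Restrict to $A'=A\setminus E$ and delete the letters of $E$ from all $\tau_k(a)$, keeping the notation. Then:

- all $h_k$ and $\tau_k$ are non-erasing, and $h_{k+1}=h_k\tau_k$;
- all $\tau_{[j,k)}$ with $j<k$ have the same type;
- the sequence $(\tau_k)$ takes finitely many values and is a transduct of $s$, so its limit set is minimal.

In this section, let $\ell$ bound all $|\tau_k(a)|$ and $|h_0(a)|$. Define
$$F=\{a:\tau_k(a)=a\},\qquad B=\{a:\tau_k(a)\in F^+\},\qquad G=A'\setminus B.$$
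These sets depend only on the common type. For $z\in B^*$ and $j<k$,
$$\tau_{[j,k)}(z)=\tau_{k-1}(z)\in F^*,\qquad |h_j(z)|\le\ell^2|z|.\tag{2}$$

Write $a\to b$ if $b$ occurs in $\tau_k(a)$. This relation is transitive, because $\tau_0\tau_1$ and $\tau_0$ have the same type.

Let $a\in G$. Then $\tau_k(a)$ contains a letter of $G$, since otherwise $\tau_0\tau_1(a)\in F^+$ and $a\in B$. Following arrows inside $G$, we find $c\in G$ with $a\to c\to c$. Each $\tau_k(c)$ contains $c$ and has length at least two, so $|h_k(c)|$ is strictly increasing. Hence $|h_k(a)|\to\infty$.

A *terminal class* is a nonempty set $D\subseteq G$ such that $\{c\in G:b\to c\}=D$ for every $b\in D$. Distinct terminal classes are disjoint.

For each $a\in G$, the word $\tau_k(a)$ contains all letters of some terminal class. To see this, choose $b\in G$ with $a\to b$ for which $\{c\in G:b\to c\}$ is smallest. By transitivity, that set is a terminal class.

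### 3.2 Wild letters and links

For $a\in G$, let $\alpha(a)$ and $\omega(a)$ be the first and last letters of $G$ in $\tau_k(a)$. They depend only on the type, so $\alpha^2=\alpha$ and $\omega^2=\omega$. Let $v_k(a)$ be the longest suffix of $\tau_k(a)$ in $B^*$. Whether it is empty also depends only on the type.

For $j<k$, let $U_{j,k}(a)$ and $V_{j,k}(a)$ be the longest prefix and the longest suffix of $\tau_{[j,k)}(a)$ in $B^*$. With $c=\omega(a)$, induction on $k$ gives
$$V_{j,k}(a)=\Big(\prod_{i=j}^{k-2}\tau_{[j,i)}(v_i(c))\Big)\,\tau_{[j,k-1)}(v_{k-1}(a)),\tag{3}$$
where the product is in increasing order of $i$.

Call $c\in G$ *right-wild* if $\omega(c)=c$ and $v_k(c)\ne\varepsilon$. For such a letter put
$$y_c=h_1(v_1(c))\,h_2(v_2(c))\,h_3(v_3(c))\cdots .$$
By (2), its $k$-th block is $h_0\tau_{k-1}(v_k(c))$. This block lies in $h_0(F^+)$ and depends only on $(\tau_{k-1},\tau_k)$. So $y_c$ is a transduct of $s$, and $\Omega(y_c)$ is minimal by Lemma 1.

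Formula (3) has two consequences.

- **(W1)** Every prefix of $y_c$ is a factor of some $h_k(c)$.
- **(W2)** For $1\le j<k$ and $a\in G$, we have $h_j(V_{j,k}(a))=ww'$, where $|w'|\le\ell^3$ and $w$ is empty or a factor of some $y_c$.

Define *left-wild* letters and words $y'_c$ by the same construction, after reversing all letter images. The mirror versions of (W1) and (W2) hold for them. A letter is *wild* if it is left-wild or right-wild.

Call the subshifts $\Omega(y_c)$ and the mirror images of the subshifts $\Omega(y'_c)$ *exceptional*. The following fact and its mirror version will identify them.

- **(W3)** If $Y$ is minimal and $\mathcal L(Y)$ contains arbitrarily long factors of $y_c$, then $Y=\Omega(y_c)$.

Indeed, $\mathcal L(Y)$ and $\mathcal L_\infty(y_c)$ then share words of every length. By compactness the two minimal subshifts intersect, so they are equal.

A *link* is a word $bzb'$ with $b,b'\in G$ and $z\in B^*$. We call $z$ its *gap*.

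Consider a link occurring in $\tau_{[j,k)}(a)$. Follow the ancestors of its two end letters through the words $\tau_{[i,k)}(a)$ for $j\le i\le k$. These ancestors lie in $G$. Since every letter of $G$ has a child in $G$, they are the ends of a link as long as their positions are distinct.

Let $m$ be the last level at which they are distinct. Then there are a letter $a'\in G$ in $\tau_{[m+1,k)}(a)$ and a link $bzb'$ in $\tau_m(a')$ with the following property. The given link is $bzb'$ if $m=j$, and otherwise it is
$$\omega(b)\;V_{j,m}(b)\;\tau_{[j,m)}(z)\;U_{j,m}(b')\;\alpha(b').\tag{4}$$

We will use the following observation twice.

**Lemma 3.** Let $h$ be a morphism and $u=b_0z_1b_1\cdots z_pb_p$, with $p\ge1$. Suppose that $1\le\mu\le|h(b_i)|\le H$ and $|h(z_i)|\le Z$ for all $i$. Every factor of $h(u)$ of length at most $\mu$ lies in some $h(b_{i-1}z_ib_i)$. Every factor of length at least $2H+Z$ contains some $h(b_i)$.

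*Proof.* A factor that covers none of the blocks $h(b_i)$ entirely lies strictly inside some $h(b_{i-1}z_ib_i)$. A factor of length at most $\mu$ that covers a block equals that block. ∎

### 3.3 Terminal classes without wild letters

For a terminal class $D$, let $\mathcal L_D$ be the set of factors of the words $h_k(b)$ with $k\ge0$ and $b\in D$.

**Proposition 4.** Suppose that $D$ contains no wild letter. There is $C$ such that every nonempty $w\in\mathcal L_D$ occurs in every word of $\mathcal L_D$ of length at least $C|w|$.

*Proof.* Let $\mathcal K_j$ be the set of links occurring in the words $\tau_{[j,k)}(a)$ with $k>j$ and $a\in D$.

*Step 1: all links appear after boundedly many steps.* Since $D$ has no wild letter, for $b\in D$ formula (3) reduces to
$$V_{j,m}(b)=\tau_{[j,m-1)}(v_{m-1}(b)).$$
The same reduction holds for $U_{j,m}$. By (2) and (4), gaps in $\mathcal K_j$ have length at most $3\ell^2$. Their images under $h_j$ have length at most $3\ell^4$.

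Moreover, by (2), when $m\ge j+2$ the link (4) depends only on $bzb'$, $\tau_{m-2}$ and $\tau_{m-1}$. In particular, it does not depend on the morphisms $\tau_j,\dots,\tau_{m-3}$.

The limit set of $(\tau_k)$ is minimal. So there are $j_0$ and $K\ge4$ such that every triple of consecutive terms occurring from position $j_0$ on occurs in every window $(\tau_j,\dots,\tau_{j+K-2})$ with $j\ge j_0$.

Let $j\ge j_0$. For a link of $\mathcal K_j$ with $m\ge j+2$, move the triple $(\tau_{m-2},\tau_{m-1},\tau_m)$ into this window. This does not change the link. Hence every link of $\mathcal K_j$ occurs in $\tau_{[j,m+1)}(a')$ for some $a'\in D$ and some $m\le j+K-2$. The letter $a'$ occurs in $\tau_{[m+1,j+K)}(a)$ for every $a\in D$. Therefore, for $j\ge j_0$,
$$\text{every link of }\mathcal K_j\text{ occurs in }\tau_{[j,j+K)}(a)\text{ for every }a\in D.\tag{5}$$

*Step 2: decomposition into links.* For $a\in D$, the word $\tau_k(a)$ has at least two occurrences of letters of $G$. Otherwise $D=\{a\}$, and $\tau_k(a)=a$ because $a$ is not wild. This contradicts $a\in G$.

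Fix $j$ and $w\in\mathcal L_D$. For large $i\ge j$, the word $w$ occurs in $h_i(b)$ for every $b\in D$. For $a\in D$, the word $\tau_{[i,i+2)}(a)$ has at least four occurrences of letters of $D$. Place $w$ in the image of an inner one. It follows that $w$ is a factor of some $h_j(b_0z_1b_1\cdots z_pb_p)$ with all $b_{r-1}z_rb_r\in\mathcal K_j$.

*Step 3: lengths.* Let $\mu_k$ and $H_k$ be the minimum and maximum of $|h_k(b)|$ over $b\in D$. Then $H_k\le\mu_{k+1}$, and $H_{k+1}\le\ell^3H_k$ by (2).

Let $w\in\mathcal L_D$ have length $n\ge1$. Take the least $j\ge j_0+2$ with $\mu_j\ge n$. If $j>j_0+2$, then
$$H_j\le\ell^6H_{j-2}\le\ell^6\mu_{j-1}<\ell^6n.$$
So in all cases $H_j\le C_1n$, where $C_1=\max(\ell^6,H_{j_0+2})$.

By Step 2 and Lemma 3, $w$ lies in the $h_j$-image of a link of $\mathcal K_j$. By (5), it occurs in $h_{j+K}(a)$ for every $a\in D$.

Now apply Step 2 and Lemma 3 at level $j+K$. Every word of $\mathcal L_D$ of length at least $2H_{j+K}+3\ell^4$ contains some $h_{j+K}(a)$ with $a\in D$, and hence contains $w$. So $C=2\ell^{3K}C_1+3\ell^4$ works. ∎

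## 4. Proofs of Theorems C, B and A

### Proof of Theorem C

Let $Y\subseteq X$ be minimal. For $n_{k+1}\le n<n_{k+2}$, each word $\pi\sigma_{[0,n)}(a)$ is a product of boundedly many words $h_k(b)$. So $\mathcal L(Y)$ contains arbitrarily long factors of words $h_k(b)$.

*Case 1: for some $a\in G$, we have $h_k(a)\in\mathcal L(Y)$ for infinitely many $k$.*

Choose a terminal class $D$ whose letters occur in $\tau_k(a)$. Then $\mathcal L_D\subseteq\mathcal L(Y)$. Equality holds because $Y$ is minimal and $\mathcal L_D$ contains arbitrarily long words. If $D$ has no wild letter, $Y$ is LR by Proposition 4. Otherwise $Y$ is exceptional, by (W1) and (W3).

*Case 2: there is $j\ge1$ with $h_j(a)\notin\mathcal L(Y)$ for all $a\in G$.*

Take a long factor $w\in\mathcal L(Y)$ of some $h_k(a)$. Then $k>j$ and $a\in G$. After removing boundedly many letters from each end, $w$ becomes $h_j(u)$ for a factor $u$ of $\tau_{[j,k)}(a)$. By the assumption of this case, $u\in B^*$.

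So $u$ lies in $U_{j,k}(a)$, in $V_{j,k}(a)$, or in the gap of a link. By (2), (4) and (W2), $h_j(u)$ is a product of at most five words. Each of them has length at most $\ell^3$, or is a factor of some $y_c$, or is a reversed factor of some $y'_c$. Since $w$ can be arbitrarily long, (W3) shows that $Y$ is exceptional.

The two cases are exhaustive. Each terminal class without wild letters accounts for at most one $Y$, and each wild letter for at most two. This gives the bound $2|A|$. In a growing system, $B=\emptyset$ by (2), so there are no wild letters. ∎

### Proof of Theorem B

Take $n_0=0$ in Lemma 2. Since $\pi$ is the identity, each $h_k$, viewed as an endomorphism of $A^*$, has type $e$. Thus, for $a,b\in A'$,
$$b\text{ occurs in }h_k(a)\iff a\to b.\tag{6}$$
In particular, words of $h_0(F^*)$ contain no letter of $G$. So every exceptional subshift omits a letter of $A$.

If $X$ is minimal and contains all letters, it is therefore not exceptional. By the proof of Theorem C, it is LR. Conversely, LR implies minimality, which implies bounded gaps for all letters.

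For the last assertion, suppose every letter has bounded gaps in $X$. By compactness, every long enough word of $\mathcal L$ contains every letter. By (W1) and the observation after (6), there are no wild letters.

The extra hypothesis makes each $\sigma_{[0,n)}(a)$ a factor of some $\sigma_{[0,n+1)}(a')$. Hence $\mathcal L$ is the set of factors of the words $h_k(a)$ with $a\in A'$. Since $\mathcal L$ is infinite, $G\ne\emptyset$.

Take a terminal class $D$ and $b\in D$. For large $k$, the word $h_k(b)$ contains all letters. By (6), $b\to a$ for all $a\in A'$. So every $h_k(a)$ is a factor of $h_{k+1}(b)$, and $\mathcal L=\mathcal L_D$. By Proposition 4, $X$ is LR. ∎

### Proof of Theorem A

In both parts, (a)⇒(b) follows from Theorem C and Lemma 1, and (b)⇒(c) is trivial. Two constructions give (c)⇒(a).

**Suppose that $\Omega(s)$ is not minimal.** We construct a pure, growing, non-erasing system whose subshift is minimal but not LR. This refutes both 1(c) and 2(c).

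Some word $w$ occurs in $s$ infinitely often but with unbounded gaps. Take a finite automaton that reads words from right to left and detects $w$. It gives a set $Q$, states $q_0\ne q_*$, and maps $f_i:Q\to Q$ such that
$$f_{i_1}\circ\dots\circ f_{i_r}(q_0)=q_*\iff i_1\cdots i_r\text{ contains }w.$$
Let $A=Q\sqcup\{\#,\diamond\}$ and put $f_i(\#)=f_i(\diamond)=q_0$. Put $\gamma(\#)=\#$, and $\gamma(a)=q_0$ for $a\ne\#$. Let $W$ be a word listing $Q$, and define
$$\sigma_i(a)=f_i(a)\,{\diamond}{\diamond}\,W\,\#\,q_0\,a\,q_0\,\gamma(a).$$

All images have the same length $\lambda$ and contain every letter. So $X$ is minimal and $\mathcal L(X)=\mathcal L$.

In a concatenation of images, ${\diamond}{\diamond}$ occurs only at its displayed position. Also, $\sigma_i$ is injective on letters. Hence, if $\sigma_i(u)$ occurs in $\sigma_i(v)$, then $u$ occurs in $v$.

Inside an image, $\#$ is followed only by $q_0$, and only $\sigma_i(\#)$ ends in $\#$. By induction on $m-n$, the word $\#q$ occurs in $\sigma_{[n,m)}(a)$ exactly when
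$$q=f_{s_n}\circ\dots\circ f_{s_{k-1}}(q_0)\quad\text{for some }k\text{ with }n\le k<m.$$
So $\#q_*$ occurs in $\sigma_{[n,m)}(a)$ exactly when $s[n,m-1)$ contains $w$.

It follows that $\sigma_{[0,n)}(\#q_*)$, of length $2\lambda^n$, belongs to $\mathcal L$ for every $n$. If $s[n,m)$ avoids $w$, this word does not occur in $\sigma_{[0,m)}(a)$, which has length $\lambda^m$. Since $m-n$ can be arbitrarily large, $X$ is not LR.

**Suppose that $\Omega(s)$ is minimal but not LR.** Let $A=\Sigma\sqcup\{\#\}$. Put $\sigma_i(\#)=\#i$ and $\sigma_i(j)=j$ for $j\in\Sigma$. Then $\sigma_{[0,n)}(\#)=\#s_0\cdots s_{n-1}$, so $X=\Omega(s)$. This refutes 1(c). ∎

The second construction also shows that Theorem B needs the hypothesis that all letters occur in $X$. For constant $s$ that hypothesis is unnecessary, by [Sh].

## 5. Proof of Theorem D

### 5.1 Upper bounds

Let $\sigma$ have at most $d$ letters and images of length at most $\ell$. Assume that $X$ is minimal and $\mathcal L=\mathcal L(X)$.

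We now let $B$ be the set of letters $a$ for which $|\sigma^n(a)|$ is bounded, and put $G=A\setminus B$. For $a\in G$ the words $\sigma^n(a)$ are distinct, so their lengths tend to infinity. Define $\alpha$, $\omega$, $v$ and links as in Section 3, using $\sigma$. The maps $\alpha$ and $\omega$ need not be idempotent now.

For a link $bzb'$, let $\Phi(bzb')$ be the link in $\sigma(bzb')$ running from the last $G$-letter of $\sigma(b)$ to the first $G$-letter of $\sigma(b')$. A *seed* is a link occurring in some $\sigma(c)$. The ancestor argument of Section 3.2 shows that every link in $\mathcal L$ is the image of a seed under some $\Phi^k$, $k\ge0$.

**Lemma 5.** Suppose that every link in $\mathcal L$ is the image of a seed under some $\Phi^k$ with $k<J$. Suppose also that $|\sigma^k(z)|\le Z$ for all $k$ and all gaps $z$ of links in $\mathcal L$. Then
$$\Lambda(X)\le2\,\ell^{J+d^2-d+2}+Z.$$

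*Proof.* By minimality, $\sigma^n(a)$ contains every letter when $a\in G$ and $n$ is large. So the incidence matrix restricted to $G$ is primitive. Wielandt's theorem [W] says that a primitive matrix of size at most $d$ has positive $m$-th power for all $m\ge(d-1)^2+1$.

Each link occurs in some $\sigma^j(c)$ with $c\in G$ and $j\le J$. Hence each link occurs in $\sigma^K(a)$ for all $a\in G$, where $K=J+(d-1)^2+1$.

Given $n\ge1$, take the least $k$ with $|\sigma^k(a)|\ge n$ for all $a\in G$. We claim that $|\sigma^k(b)|\le\ell^dn$ for all $b\in G$. This is clear if $k=0$. Otherwise choose $a\in G$ with $|\sigma^{k-1}(a)|<n$. The letter $b$ occurs in $\sigma^i(a)$ for some $i\le d-1$, so
$$|\sigma^k(b)|\le|\sigma^{k+i}(a)|\le\ell^dn.$$

By minimality, for any $j$, each word of $\mathcal L$ is a factor of $\sigma^j(u)$ for some long $u\in\mathcal L$ that begins and ends in $G$. So Lemma 3 applies at every level.

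At level $k$, it shows that a word of length $n$ lies in the $\sigma^k$-image of a link. Such a word therefore occurs in $\sigma^{k+K}(a)$ for all $a\in G$. At level $k+K$, the lemma then gives $R_X(n)\le2\ell^{K+d}n+Z$. ∎

**Primitive substitutions.** Here $B=\emptyset$ and there are at most $d^2$ links. Lemma 5 with $J=d^2$ and $Z=0$ gives $\Lambda(X)\le2\ell^{2d^2-d+2}$.

**Minimal substitutions.** Call a letter *mortal* if some power of $\sigma$ erases it. In that case $\sigma^d$ erases it. Call $b\in B$ *cyclic* if it occurs in $\sigma^n(b)$ for some $n\ge1$.

Applying $\sigma$ never decreases the number of non-mortal letters in a word. If $b$ is cyclic, then $\sigma(b)$ has exactly one occurrence of a non-mortal letter. Otherwise $\sigma^{nk}(b)$ would have at least $k+1$ of them, contradicting $b\in B$. Call this letter $p(b)$. Then $p$ is a permutation of the cyclic letters. Let $q$ be its order.

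Let $z\in B^*$. Every letter of $\sigma^d(z)$ is cyclic or mortal, because a line of descent of length $d$ repeats a letter. Let $z'$ be $\sigma^d(z)$ with the mortal letters deleted. Then $\sigma^{2d+i}(z)=\sigma^d(p^i(z'))$ for $i\ge0$. Hence
$$|\sigma^k(z)|\le\ell^{2d}|z|\quad(k\ge0),\qquad\sigma^{k+q}(z)=\sigma^k(z)\quad(k\ge2d).\tag{7}$$

For $b\in G$, the longest suffix of $\sigma^k(b)$ in $B^*$ is the product, in decreasing order of $i$, of the words
$$\sigma^{k-1-i}\big(v(\omega^i(b))\big),\qquad 0\le i<k.\tag{8}$$
If $c$ lies on a cycle of $\omega$, then $v(c)$ consists of mortal letters. Otherwise (8) would give arbitrarily long words of $\mathcal L$ with no letter of $G$, contradicting minimality.

The letter $\omega^i(b)$ lies on a cycle for $i\ge d$. So the word (8) is empty unless $i<d$ or $k-1-i<d$. Let $p_1$ be the length of that cycle. For $k\ge3d$, the words of the first kind have period $q$ in $k$, by (7). The words of the second kind, indexed by $k-1-i$, have period $p_1$ in $k$.

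The same holds for prefixes of $\sigma^k(b')$, with the length $p_2$ of a cycle of $\alpha$.

Thus, for each seed $bzb'$, the sequence $(\Phi^k(bzb'))_{k\ge3d}$ has period $\operatorname{lcm}(q,p_1,p_2)$. Since $B$ and $G$ are disjoint, $\operatorname{lcm}(q,p_1)$ is the order of a permutation of at most $d$ letters. The period is therefore at most $d\,g(d)$, and we may take $J=3d+d\,g(d)$.

Each gap is a product of at most $4d+1$ words $\sigma^i(z)$ with $z\in B^*$ and $|z|\le\ell$. By (7), we may take
$$Z=(4d+1)\ell^{2d+1}\le\ell^{3d+3}.$$
Lemma 5 and $g(d)\ge d$ now give
$$\Lambda(X)\le3\,\ell^{\,d\,g(d)+d^2+2d+2}\le\ell^{\,8d\,g(d)}.$$

### 5.2 The lower bound for primitive substitutions

On the alphabet $\{1,\dots,d\}$ define
$$\sigma(i)=(i+1)^\ell\quad(i<d),\qquad\sigma(d)=1^{\ell-1}2,$$
where exponents denote repetition. Its graph is Wielandt's extremal graph. It is strongly connected and has cycles of lengths $d$ and $d-1$, so $\sigma$ is primitive.

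The first-letter map is a cycle on $\{1,\dots,d\}$, and the last-letter map restricts to a cycle on $\{2,\dots,d\}$. The word $22$ lies in $\mathcal L$. By the Chinese remainder theorem, its $\Phi$-orbit contains the two-letter word $xy$ with $x=d$ and $y=2$.

In a line of descent, call a step $d\to2$ a *shortcut*. A shortcut adds $2$ modulo $d$, and every other step adds $1$. Successive shortcuts are at least $d-1$ steps apart.

Let $k=2(d-1)(d-2)$ and choose the letter $a\equiv3-k\pmod d$. Suppose that $xy$ occurs in $\sigma^k(a)$. Let $m_x$ and $m_y$ count the shortcuts on the two lines of descent from $a$.

From $2\equiv a+k+m_y\pmod d$ we get $m_y\equiv-1$. So $m_y\ge d-1$.

After the step at which the two lines separate, the right-hand line always passes to the first letter of an image. Such a step is never a shortcut. Hence $m_x-m_y\ge-1$. Also $m_x-m_y\equiv x-y\equiv-2\pmod d$, so $m_x-m_y\ge d-2$.

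Thus $m_x\ge2d-3$. This requires at least $1+(2d-4)(d-1)=k+1$ steps, a contradiction. So $\sigma^k(a)$ avoids $xy$. Therefore $R_X(2)>\ell^k$ and $\Lambda(X)\ge\frac12\ell^k$.

### 5.3 The lower bound for minimal substitutions

If $g(d)=d$, the claimed bound is less than $1$ and there is nothing to prove. Otherwise there are integers $2\le q_1<\dots<q_{r+1}$, with $r\ge1$, whose sum is at most $d$ and whose least common multiple is $g(d)$. Put
$$N=\operatorname{lcm}(q_1,\dots,q_r)\ge g(d)/d.$$

Take $q_1+\dots+q_r$ letters and a permutation $p$ of them with cycle lengths $q_1,\dots,q_r$. Choose a letter $b_i$ in the $i$-th cycle. Add letters $a,c,t_1,\dots,t_r$. Since $q_{r+1}\ge r+2$, there are at most $d$ letters in total.

Let $\sigma$ act as $p$ on the cycles, and put
$$\sigma(a)=c\,a^{\ell-1},\qquad\sigma(c)=a^{\ell-1}t_1,\qquad\sigma(t_i)=b_it_{i+1}\ \ (i<r),\qquad\sigma(t_r)=b_r.$$
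Then $G=\{a,c\}$, and $a$ generates every letter. By induction, the maximal blocks of bounded letters in $\sigma^k(a)$ are words $\sigma^j(t_1)$ with $0\le j\le k-2$.

All words $\sigma^j(t_1)$ have length at most $r$. For $j<r$ they contain a letter $t_i$. For $j\ge r$ they equal $p^{j-r}(u)$, where $u=\sigma^r(t_1)$ has exactly one letter from each cycle.

Every $c$ in $\sigma^k(a)$ is followed by $a$, so $a$ occurs with bounded gaps. In $\sigma^3(a)$, some occurrence of $a$ has growing letters on both sides, so $\mathcal L=\mathcal L(X)$. Hence $\sigma$ defines a substitution dynamical system in the sense of [DL]. It is minimal by Theorem B.

The words $u,p(u),\dots,p^{N-1}(u)$ are distinct. So $p^{N-1}(u)$, a word of $\mathcal L$ of length $r$, does not occur in $\sigma^{r+N}(a)$.

Both $\sigma^2(a)$ and $\sigma^2(c)$ have at least $\ell$ occurrences of growing letters. Hence $|\sigma^k(a)|\ge\ell^{(k-1)/2}$. Since $r\le\ell^{(r+1)/2}$,
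$$\Lambda(X)\ge\frac{\ell^{(r+N-1)/2}}{r}\ge\ell^{N/2-1}\ge\ell^{\,g(d)/(2d)-1}.$$
This completes the proof of Theorem D. ∎
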